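\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\rk}{\operatorname{rank}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The rank of cosets of monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a closed oriented $3$-manifold $M$ contains a fibered knot of genus $m$. For every $g\geqslant m+2$ we construct an abelian coset of rank $3(g-m)-2$ in $\Mod(\Sigma_{g,1})$ whose elements are pairwise independent pseudo-Anosov monodromies of open books of $M$. The previous bound on the rank was $\lfloor g/2\rfloor$. We also prove that the rank of such a coset is at most $3g-2-b_1(M)/2$. Thus the largest rank is exactly $3g-2$ for the $3$-sphere, and is $3g-O_M(1)$ in general. The construction also gives cosets of pure braid groups made up entirely of pseudo-Anosov monodromies of $M$, and abelian cosets of rank $3g-5$ satisfying the Andersen--Masbaum--Ueno conjecture.
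\end{abstract}

\maketitle

\section{Introduction}

Classical theorems of Alexander \cite{Al} and Myers \cite{My} provide every closed, connected, oriented $3$-manifold $M$ with an open book whose binding is a knot. One manifold can carry many open books with the same page, and the twists of Stallings \cite{St} are the standard way to pass between them.

Let $\Sigma_{g,1}$ be the compact oriented surface of genus $g$ with connected boundary, and let $\Mod(\Sigma_{g,1})$ be its mapping class group, with the boundary fixed pointwise. A mapping class is a \emph{monodromy of $M$} if its open book is homeomorphic to $M$. Following Detcherry and Kalfagianni \cite{DK}, we call $fH$ a \emph{rank $k$ abelian coset} when the subgroup $H$ is abelian of rank $k$, and we call two mapping classes \emph{independent} when they are not conjugate to nonzero powers of one mapping class. Write $R(M,g)$ for the largest rank of an abelian coset in $\Mod(\Sigma_{g,1})$ that consists of pseudo-Anosov monodromies of $M$.

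The main theorem of \cite{DK} states that $R(M,g)\geqslant\lfloor g/2\rfloor$ for $g\geqslant g_1(M)$. It also provides, in large genus, a coset of a free group that consists of monodromies of $M$ and contains infinitely many pseudo-Anosov elements. The only upper bound recorded there is $3g-2$, the largest rank of an abelian subgroup modulo the boundary twist. Later, Baker, Futer, Purcell and Schleimer \cite{BFPS} for $S^3$, and Oakley \cite{Oa} for all $M$, found fibered knots of fixed genus and unbounded volume. Those results do not concern the rank, and we know of no earlier improvement of either bound.

We determine $R(M,g)$ up to an additive constant. Let $m(M)$ be the least genus of a fibered knot in $M$, and let $PB_j$ be the pure braid group on $j$ strands.

\begin{theorem}\label{main}
Let $M$ be a closed, connected, oriented $3$-manifold and let $g=m(M)+n$ with $n\geqslant2$.
\begin{enumerate}
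\item There is an abelian coset of rank $3n-2$ in $\Mod(\Sigma_{g,1})$ consisting of pseudo-Anosov monodromies of $M$. Its elements are pairwise independent, and their mapping tori are pairwise non-homeomorphic.
\item If $n\geqslant3$, this coset lies in a coset of a subgroup isomorphic to $PB_{2n-1}\times\Z^n$, every element of which is a pseudo-Anosov monodromy of $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{upper}
Let $g\geqslant2$. If an abelian coset in $\Mod(\Sigma_{g,1})$ consists of monodromies of $M$ and contains a pseudo-Anosov element, then its rank is at most $3g-2-b_1(M)/2$.
\end{theorem}

\begin{corollary}\label{sharp}
For all $g\geqslant m(M)+2$ we have
$$3g-2-3m(M)\ \leqslant\ R(M,g)\ \leqslant\ 3g-2-\tfrac12 b_1(M).$$
In particular $R(S^3,g)=3g-2$ for every $g\geqslant2$, and $R(M,g)/g\to3$ for every $M$.
\end{corollary}

The additive error has to depend on $M$. For the connected sum of $2m$ copies of $S^1\times S^2$, the difference $3g-2-R(M,g)$ lies between $m$ and $3m$. We do not determine this difference exactly when $M\neq S^3$.

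The threshold $g_1(M)$ obtained in \cite{DK} is at least $\max(2m(M),4)$, so Theorem \ref{main} gives rank at least $g$ throughout the range treated there. Part (2) yields free cosets in which \emph{all} elements are pseudo-Anosov. By Kim and Koberda \cite{KK}, every right-angled Artin group embeds in a pure braid group, so in large genus the free group may be replaced by any right-angled Artin group.

In \cite{DK} each Stallings curve is paid for by two Hopf bands. Here a single arc of the page produces one Stallings curve, and the monodromy propagates this property through all the new handles. We call such a monodromy a \emph{cascade}. Our basic example starts from the connected sum of two figure-eight knots, whose closed monodromy extends over a handlebody as in Casson and Gordon \cite{CG}. Twists along meridians of such handlebodies were studied by Larson and Meier \cite{LaM}. We add genus by permuting handles, in a way that resembles the cabling monodromies of Baker, Etnyre and Van Horn-Morris \cite{BEV}. To obtain pseudo-Anosov maps we adapt subsurface projection arguments of Clay, Leininger and Mangahas \cite{CLM} and Watanabe \cite{Wa}. To tell the maps apart we drill and fill, as do Long and Morton \cite{LM} and \cite[Theorem 3.4]{DK}.

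\subsection{Quantum topology applications}
Let $\rho_{r,c}$ be the $\mathrm{SO}(3)$ quantum representation at odd level $r$ with boundary color $c$. For a pseudo-Anosov class $\phi$, the \emph{AMU conjecture} \cite{AMU} predicts that for each large $r$ there is a color $c$ such that $\rho_{r,c}(\phi)$ has infinite order. Detcherry \cite{De} has recently established it at prime levels for the derived subgroup of the Johnson kernel.

A manifold is \emph{q-hyperbolic} if its Turaev--Viro invariants satisfy $\liminf\frac{2\pi}{r}\log TV_r>0$ as $r\to\infty$ through odd integers. By \cite[Theorem 2.4]{DK}, which rests on \cite{DK2}, every monodromy of a closed q-hyperbolic manifold satisfies the AMU conjecture. This is used in \cite[Theorem 1.4]{DK} to obtain cosets of rank $k$ in genus $2k+7$. We come within three of the largest possible rank.

\begin{corollary}\label{amu}
For every $g\geqslant3$ there is an abelian coset of rank $3g-5$ in $\Mod(\Sigma_{g,1})$ consisting of pairwise independent pseudo-Anosov classes that satisfy the AMU conjecture. For $g\geqslant4$ there is a coset of $PB_{2g-3}\times\Z^{g-1}$ consisting of pseudo-Anosov classes that satisfy it.
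\end{corollary}

\subsection{Organization}
Section \ref{prelim} collects background. Section \ref{pa} gives conditions under which a whole coset is pseudo-Anosov and its elements are independent. In Section \ref{cosets} we introduce cascades and prove Theorem \ref{main} and Corollary \ref{amu}. Section \ref{bound}, which can be read directly after Section \ref{prelim}, proves Theorem \ref{upper}.

\section{Preliminaries}\label{prelim}

Throughout, $\Sigma=\Sigma_{g,1}$ with $g\geqslant2$. A \emph{curve} is an essential, non-peripheral simple closed curve, usually taken up to isotopy, and $\tau_c$ is the Dehn twist along $c$. Two multicurves \emph{fill} if no curve has intersection number zero with both. We write $[a,b]=aba^{-1}b^{-1}$.

\subsection{Open books and Stallings curves}
Let $\pi=\pi_1(\Sigma,*)$ with $*\in\partial\Sigma$. The group $\Mod(\Sigma)$ is identified with the group of automorphisms of $\pi$ fixing the boundary loop \cite{ZVC}. Let
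$$M_f=\Sigma\times[0,1]/(y,1)\sim(f(y),0)$$
be the mapping torus. The open book $\OB(f)$ is obtained from $M_f$ by collapsing each circle $\{y\}\times S^1$, $y\in\partial\Sigma$, to a point. It depends only on the conjugacy class of $f$, and boundary connected sums of monodromies give connected sums of manifolds. We have
$$\pi_1(\OB(f))=\pi/\langle\!\langle y^{-1}f(y):y\in\pi\rangle\!\rangle,\qquad H_1(\OB(f);\Z)=\operatorname{coker}(f_*-I).$$

A curve $c$ on a page has a meridian $\mu$ and a longitude $\lambda$ given by the page. With suitable orientations, surgery of slope $\mu+t\lambda$ replaces $f$ by $f\tau_c^t$. We say that $c$ is a \emph{Stallings curve for $f$} if $\lambda$ bounds an embedded disk in the exterior of $c$ in $\OB(f)$. In that case $\OB(f\tau_c^t)\cong\OB(f)$ for all $t\in\Z$ \cite{St}.

\subsection{Subsurface projections}
Let $Y\subset\Sigma$ be a connected essential subsurface other than an annulus or a pair of pants. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$, and it then has a nonempty projection to the curve graph of $Y$ \cite{MM2}. For multicurves $A,A'$ that each have a component cutting $Y$, let $d_Y(A,A')$ be the diameter of the union of their projections. This function satisfies the triangle inequality. Two subsurfaces \emph{overlap} if they are neither disjoint nor nested.

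\begin{theorem}[\cite{MM1,MM2,Be,BBF}; see also {\cite[Section 2]{Wa}}]\label{proj}
There is a constant $B$ with the following properties.
\begin{enumerate}
\item The projection of a multicurve to $Y$ has diameter at most $B$.
\item If $Y$ and $Y'$ overlap, a curve $\gamma$ cuts both, and $d_Y(\gamma,\partial Y')>B$, then $d_{Y'}(\gamma,\partial Y)\leqslant B$.
\item For any two curves $\gamma,\gamma'$, only finitely many $Y$ satisfy $d_Y(\gamma,\gamma')>B$.
\item If $\psi$ is supported on $Y$ and pseudo-Anosov there, then $d_Y(\psi^lA,A')\to\infty$ as $|l|\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Abelian subgroups}
We use the following structure theorem.

\begin{theorem}[\cite{BLM,Iv}]\label{abelian}
Every abelian subgroup of $\Mod(\Sigma)$ is finitely generated and has a finite index subgroup $H$ with the following property. There is a multicurve $\mathcal C$ such that $H$ preserves each curve of $\mathcal C$ and each component $Y$ of $\Sigma\smallsetminus\mathcal C$. The image of $H$ in the mapping class group of the punctured surface $Y$ is either trivial or generated by a pseudo-Anosov class. An element with trivial image for all $Y$ is a product of twists along $\mathcal C$ and $\partial\Sigma$.
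\end{theorem}

\section{Pseudo-Anosov cosets and Dehn filling}\label{pa}

\subsection{Cosets that are entirely pseudo-Anosov}
Call a proper subsurface $Z$, of the kind considered above, \emph{large} if every curve that is not a component of $\partial Z$ cuts $Z$. Say that $f$ \emph{displaces} $Z$ if $\partial Z$ and $f(\partial Z)$ have no curve in common. In that case $Z$ and $f(Z)$ overlap, and each boundary curve of either one cuts the other.

\begin{lemma}\label{criterion}
If $Z$ is large, $\phi$ displaces $Z$, and $d_Z(\phi^{-1}\partial Z,\phi\,\partial Z)>3B$, then $\phi$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Put $Z_i=\phi^i(Z)$ and $\partial_i=\partial Z_i$, so that $d_{Z_i}(\partial_{i-1},\partial_{i+1})>3B$ for all $i$.

\smallskip
\emph{Claim.} If $\gamma$ cuts $Z_i$ and $d_{Z_i}(\gamma,\partial_{i+1})>B$, then for every $j>i$ the curve $\gamma$ cuts $Z_j$ and $d_{Z_j}(\gamma,\partial_{j-1})\leqslant B$. The same holds with the order of the indices reversed.

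\smallskip
\emph{Proof of Claim.} By Theorem \ref{proj}(1), $\gamma$ is not in $\partial_{i+1}$, so it cuts $Z_{i+1}$. Theorem \ref{proj}(2) gives $d_{Z_{i+1}}(\gamma,\partial_i)\leqslant B$, and hence $d_{Z_{i+1}}(\gamma,\partial_{i+2})>B$. The claim follows by induction.

\smallskip
By the Nielsen--Thurston classification it suffices to show that no curve $\gamma$ is periodic under $\phi$. Suppose that $\gamma$ is periodic. Replacing it by $\phi(\gamma)$ if necessary, we may assume that it cuts $Z_0$. One of $d_{Z_0}(\gamma,\partial_{\pm1})$ exceeds $B$, and after possibly inverting $\phi$ we have $d_{Z_0}(\gamma,\partial_1)>B$. By the Claim and periodicity, $\gamma$ cuts $Z_j$ and $d_{Z_j}(\gamma,\partial_{j-1})\leqslant B$ for \emph{all} $j\in\Z$.

Let $\gamma'$ be a component of $\partial_0$. It cuts $Z_{-1}$ and $d_{Z_{-1}}(\gamma',\partial_0)\leqslant B$, so $d_{Z_{-1}}(\gamma',\partial_{-2})>B$. By the reversed Claim, $\gamma'$ cuts $Z_j$ and $d_{Z_j}(\gamma',\partial_{j+1})\leqslant B$ for all $j<0$. Hence $d_{Z_j}(\gamma,\gamma')>B$ for all $j<0$. Since $\gamma'$ cuts these subsurfaces but not $Z_0$, the subsurface $Z$ is not periodic, and the $Z_j$ are distinct. This contradicts Theorem \ref{proj}(3).
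\end{proof}

\begin{proposition}\label{mix}
Let $Z$ be large, let $f$ displace $Z$, and let $\psi$ be supported on $Z$ and pseudo-Anosov there. Let $P$ be a multicurve containing a curve $\eta$ that lies in $Z$ and is non-peripheral in $Z$. Then there are $l,l'$ such that $F=\psi^lf\psi^{l'}$ has the following properties.
\begin{enumerate}
\item The multicurves $P$ and $F(P)$ fill.
\item The class $Fh$ is pseudo-Anosov for every $h\in\Mod(\Sigma)$ with $h(Z)=Z$ and $h(\eta)=\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z'=f(Z)$, $A=\psi^{-l}(P)$ and $A'=f\psi^{l'}(P)$. By Theorem \ref{proj}(4), for all large $l$ and $l'$ we have
$$d_Z(A,\partial Z')>2B,\qquad d_{Z'}(A',\partial Z)>2B.$$
Suppose that a curve $\gamma$ is disjoint from $A$ and from $A'$. It cuts at least one of $Z$ and $Z'$, and by symmetry we may assume that it cuts $Z$. Then $d_Z(\gamma,A)\leqslant B$, so $d_Z(\gamma,\partial Z')>B$. Thus $\gamma$ is not in $\partial Z'$, so it cuts $Z'$. The same argument now gives $d_{Z'}(\gamma,\partial Z)>B$, contradicting Theorem \ref{proj}(2). So $A$ and $A'$ fill, which is (1).

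Fix such an $l$ and put $f_1=\psi^lf$, which also displaces $Z$. For $h$ as in (2), the class $\phi=f_1\psi^{l'}h$ satisfies $\phi(\partial Z)=f_1(\partial Z)$, so it displaces $Z$. Since $h$ preserves $Z$ and $\eta$,
$$d_Z(\phi^{-1}\partial Z,\phi\,\partial Z)\geqslant d_Z(\psi^{-l'}f_1^{-1}\partial Z,\eta)-d_Z(\eta,f_1\partial Z).$$
The right side does not involve $h$ and tends to infinity with $l'$. Lemma \ref{criterion} gives (2).
\end{proof}

\subsection{Independence of mapping classes}

\begin{theorem}\label{distinct}
Let $P=\{c_1,\dots,c_k\}$ be a multicurve with $k\geqslant3$, and suppose that $P$ and $F(P)$ fill. There is an integer $E>0$ such that the classes
$$F\tau_{c_1}^{t_1}\cdots\tau_{c_k}^{t_k},\qquad t_i\equiv iE\pmod{(2k+1)E},$$
are pseudo-Anosov, have pairwise non-homeomorphic mapping tori, and are pairwise independent.
\end{theorem}

\begin{proof}
Let $X$ be the exterior of $P\times\{0\}$ in $M_F$.

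\smallskip
\emph{Claim.} The interior of $X$ is hyperbolic.

\smallskip
\emph{Proof of Claim.} The manifold $M_F$ is irreducible and each $c_i$ is homotopically nontrivial in it, so $X$ is irreducible. The surface $\Sigma^\circ=X\cap(\Sigma\times\{0\})$ is incompressible. Cutting $X$ along it gives a copy of $\Sigma\times[0,1]$, in which $\Sigma^\circ$ appears as the complement of $P$ at the bottom and of $F^{-1}(P)$ at the top.

Let $T\subset X$ be an incompressible torus, isotoped to meet $\Sigma^\circ$ minimally. A handlebody contains no incompressible torus, so $T$ is cut into incompressible annuli. By \cite{Wal}, each of them is vertical or is parallel into the top or the bottom. The core of a vertical annulus is disjoint from both $P$ and $F^{-1}(P)$ up to isotopy, so it is parallel to $\partial\Sigma$. An annulus of the other kind is parallel to an annulus of $\Sigma$. By minimality the latter is a neighborhood of one curve of $P$ (at the bottom) or of $F^{-1}(P)$ (at the top).

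In every case the two boundary circles of the annulus, viewed in $\Sigma^\circ$, are parallel to the same component of $P\cup\partial\Sigma$. As $T$ is connected, this component is the same for all the annuli. Hence $T$ can be isotoped into a collar of one component of $\partial X$, and it is boundary parallel. A Seifert manifold with at least four boundary tori contains an essential torus, so $X$ is not Seifert fibered. Thurston's hyperbolization theorem \cite{Th2} proves the claim.

\smallskip
The mapping torus of $F\tau_{c_1}^{t_1}\cdots\tau_{c_k}^{t_k}$ is the filling $X(\mathbf t)$ along the slopes $\mu_i+t_i\lambda_i$. By hyperbolic Dehn filling \cite{Th}, there are $\epsilon,t_0>0$ with the following property. If all $|t_i|\geqslant t_0$, then $X(\mathbf t)$ is hyperbolic and the $k$ cores are its only primitive closed geodesics shorter than $\epsilon$. The monodromy is then pseudo-Anosov.

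The isometry group of $X$ is finite. Let $C$ bound the absolute values of the entries of all matrices by which isometries map one basis $(\mu_i,\lambda_i)$ to another. Choose $E>\max(t_0,C+1)$. The congruences in the statement imply $|t_i|\geqslant E$.

Suppose that $\mathbf t,\mathbf t'$ satisfy the congruences and $X(\mathbf t)\cong X(\mathbf t')$. By Mostow--Prasad rigidity there is an isometry between them, and any isometry takes cores to cores. It therefore induces a homeomorphism of $X$, homotopic to an isometry, which takes filling slopes to filling slopes. Say that it sends the $i$-th cusp to the $j$-th, with $\mu_i\mapsto\alpha\mu_j+\beta\lambda_j$ and $\lambda_i\mapsto\gamma\mu_j+\delta\lambda_j$. Then
$$\alpha+t_i\gamma=\pm1,\qquad \beta+t_i\delta=\pm t'_j.$$
The first equation forces $\gamma=0$, so $\delta=\pm1$. In the second, $E$ divides $t_i$ and $t'_j$ while $|\beta|<E$, so $\beta=0$ and $t'_j=\pm t_i$. Thus $j\equiv\pm i\pmod{2k+1}$. As $1\leqslant i,j\leqslant k$, the sign is $+$ and $j=i$. We conclude that $\mathbf t=\mathbf t'$, and also that every isometry of $X(\mathbf t)$ preserves each core.

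Finally, none of our classes $\phi$ is a proper power. If $\phi=h^d$ with $d\geqslant2$, then $h$ is pseudo-Anosov, and a generator of the deck group of $M_\phi\to M_h$ is an isometry. It preserves the first core, so $h(c_1)$ and $c_1$ are freely homotopic in $M_\phi$ as unoriented loops. Hence $h(c_1)=h^{dj}(c_1)$ for some $j\in\Z$, which is impossible because $dj\neq1$. Two classes in the family that are not independent are therefore conjugate up to inversion. Their mapping tori are then homeomorphic, so they are equal.
\end{proof}

\section{Cosets of monodromies from 3-manifolds}\label{cosets}

\subsection{Cascades}
Let $g=n+m$ with $n\geqslant2$ and $m\geqslant0$. Write $\Sigma$ as the boundary connected sum of a surface $S$ of genus $n$ and a surface $S'$ of genus $m$, with the base point on both. Choose a standard basis $a_0,b_0,\dots,a_{n-1},b_{n-1}$ of $\pi_1(S)$, so that the boundary loop of $S$ is $[a_0,b_0]\cdots[a_{n-1},b_{n-1}]$. It is convenient to put $a_n=a_0$.

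Let $\ell_1,\dots,\ell_n$ be the standard disjoint curves in $S$ freely homotopic to $a_1,\dots,a_n$. Let $x\subset S$ be a simple based loop that represents $a_0$ and misses all the $\ell_i$. Let $N_j$ be the normal closure of $a_1,\dots,a_j$ in $\pi$.

\begin{definition}
A class $f\in\Mod(\Sigma)$ is a \emph{cascade} if
\begin{enumerate}
\item[(C1)] $a_0^{-1}f(a_0)$ is conjugate to $a_1$; and
\item[(C2)] $N_{j+1}\subset N_j\,f(N_j)$ for $1\leqslant j<n$.
\end{enumerate}
A curve $c$ is \emph{admissible} if, for some $j\in\{1,\dots,n\}$, it misses $x,\ell_1,\dots,\ell_{j-1}$ and represents a conjugacy class in $N_j$. We write $\Gamma$ for the group generated by the twists along admissible curves.
\end{definition}

\begin{lemma}\label{stallings}
Every admissible curve is a Stallings curve for every cascade.
\end{lemma}

\begin{proof}
Let $f$ be a cascade and let $c$ be admissible with index $j$. Place $c$ on the page $\Sigma\times\{1/2\}$. Let $K$ be the kernel of the map $\pi\to\pi_1(\OB(f)\smallsetminus c)$ induced by the page $\Sigma\times\{0\}$. If a loop $y\subset\Sigma$ misses $c$, then $y\times[0,1]$ is a homotopy in the complement of $c$ from $y\times\{0\}$ to $f(y)\times\{0\}$. When $y$ is based at $*$, this homotopy is based, because $*\times[0,1]$ is collapsed to a point.

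Taking $y=x$ gives $a_0^{-1}f(a_0)\in K$, so $N_1\subset K$ by (C1). Suppose that $N_i\subset K$ with $i<j$. Taking $y=\ell_1,\dots,\ell_i$ gives $f(N_i)\subset K$, so $N_{i+1}\subset K$ by (C2). By induction $N_j\subset K$. Hence $c\times\{0\}$, which is isotopic to the longitude $\lambda$, is null-homotopic in the exterior of $c$. By Dehn's lemma $\lambda$ bounds an embedded disk there.
\end{proof}

\begin{theorem}\label{invariance}
If $f$ is a cascade, then $\OB(h'fh)\cong\OB(f)$ for all $h,h'\in\Gamma$.
\end{theorem}

\begin{proof}
Let $c$ be admissible with index $j$. The twists $\tau_c^{\pm1}$ fix $a_0$. For $i<j$ they preserve $N_i$, because they fix $\ell_1,\dots,\ell_i$. For $i\geqslant j$ they also preserve $N_i$, because they change any loop by inserting conjugates of $c^{\pm1}$, which lie in $N_i$. Hence $f\tau_c^{\pm1}$ is again a cascade. By Lemma \ref{stallings} its open book is homeomorphic to $\OB(f)$. Induction on word length gives $\OB(fh)\cong\OB(f)$ for all $h\in\Gamma$. Finally, $h'fh$ is conjugate to $fhh'$.
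\end{proof}

\subsection{A cascade in every 3-manifold}
We begin in genus two. In the free group $\Phi$ on $p,q,u,v$, set
$$a_0=pu^{-1},\qquad b_0=uvu^{-1},\qquad w=b_0a_0^{-1}b_0^{-1},\qquad z=uqv^{-1}u^{-1},$$
$$a_1=w^{-1}zw,\qquad b_1=b_0u^{-1}b_0^{-1}w=b_0v^{-1}u^{-1}w.$$
From $a_0,b_0,a_1,b_1$ one recovers in turn $w,u,v,p,z,q$, so these four elements form a basis. Moreover
$$[a_0,b_0][a_1,b_1]=(a_0z)(b_0a_0^{-1})q^{-1}vb_0^{-1}=(pqv^{-1}u^{-1})(uvp^{-1})q^{-1}vuv^{-1}u^{-1},$$
which equals $[p,q][v,u]$. We use this basis to identify $\Phi$ with $\langle a_0,b_0,a_1,b_1\rangle\subset\pi_1(S)$.

Define an automorphism $s$ of $\Phi$ by applying the monodromy of the figure-eight knot to each pair of letters:
$$s(p)=pq,\qquad s(q)=qpq,\qquad s(u)=uv,\qquad s(v)=vuv.$$
It fixes $[p,q]$ and $[v,u]$. Extended by the identity on $a_i,b_i$ for $2\leqslant i\leqslant n-1$, it defines an element of $\Mod(S)$. We have
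\begin{equation}\label{seed}
s(a_0)=a_0z,\qquad s(qv^{-1})=qpqv^{-1}u^{-1}v^{-1}.
\end{equation}
Both $z$ and $qv^{-1}$ are conjugate to $a_1$. Setting $q=v$ in the second formula shows that
\begin{equation}\label{seed2}
s(a_1)\ \text{is conjugate to}\ a_0\ \text{modulo}\ N_1.
\end{equation}
In particular $s(N_n)\subset N_n$.

Next put $\delta=[a_1,b_1]\cdots[a_{n-1},b_{n-1}]$. Let $\rho$ fix $a_0$ and $b_0$, and set
$$\rho(a_i)=a_{i+1},\qquad\rho(b_i)=b_{i+1}\qquad(1\leqslant i\leqslant n-2),$$
$$\rho(a_{n-1})=\delta^{-1}a_1\delta,\qquad\rho(b_{n-1})=\delta^{-1}b_1\delta.$$
Then $\rho(\delta)=\delta$ and $\rho$ is surjective, so $\rho$ also defines an element of $\Mod(S)$.

\begin{proposition}\label{exist}
Let $f'\in\Mod(S')$ be a monodromy of $M$. Let $f\in\Mod(\Sigma)$ equal $s\circ\rho$ on $S$ and $f'$ on $S'$. Then $f$ is a cascade and $\OB(f)\cong M$. In homology,
$$f_*[a_0]=[a_0]+[a_1],\qquad f_*[a_1]=\begin{cases}[a_2]&\text{if } n\geqslant3,\\ [a_0]+2[a_1]&\text{if } n=2.\end{cases}$$
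\end{proposition}

\begin{proof}
We have $f(a_0)=a_0z$, which gives (C1). For $1\leqslant j\leqslant n-2$ we have $f(a_j)=a_{j+1}$. The element $f(a_{n-1})$ is conjugate to $s(a_1)$, and so by \eqref{seed2} it is conjugate to $a_n=a_0$ modulo $N_1$. This gives (C2). The formulas in homology follow from \eqref{seed}.

Since $\OB(f)=\OB(s\rho)\#M$, it remains to show that $\OB(s\rho)\cong S^3$. We may take $m=0$ for this. The kernel of $\pi\to\pi_1(\OB(s\rho))$ is invariant under $s\rho$ and contains $a_0^{-1}s\rho(a_0)$. By (C1) and (C2) it contains $N_n$. In particular all $a_i$ and $s(a_i)$, as well as $\delta$ and $s(\delta)$, are trivial in $\pi_1(\OB(s\rho))$. The relations $b_i=s\rho(b_i)$ now read
$$b_0=s(b_0),\qquad b_1=b_2=\dots=b_{n-1}=s(b_1).$$
Thus $y$ and $s(y)$ have the same image for $y=a_0,b_0,a_1,b_1$, and hence for all $y\in\Phi$. The relations $p=pq$ and $q=qpq$ kill $p$ and $q$, and in the same way $u$ and $v$ die. So $\OB(s\rho)$ is simply connected, and it is $S^3$ by Perelman's theorem \cite{MT}.
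\end{proof}

\subsection{The cosets}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=m(M)$, and let $f$ be the cascade of Proposition \ref{exist}. We describe three objects to which Section \ref{pa} applies.

\smallskip
\emph{The subsurface $Z$.} Let $Z$ be the complement in $\Sigma$ of an open regular neighborhood of $\partial\Sigma\cup x\cup\ell_1$. It is connected, of genus $g-2$, with four boundary components. Its complement consists of an annulus and a pair of pants containing $\partial\Sigma$, so $Z$ is large. The curves of $\partial Z$ have homology classes $\pm[a_0]$ and $\pm[a_1]$. By the formulas of Proposition \ref{exist}, $f$ displaces $Z$.

\smallskip
\emph{The map $\psi$.} Let $e\subset Z$ bound the one-holed torus containing $\ell_1$ that corresponds to $a_1,b_1$. It is non-peripheral in $Z$ and represents $[a_1,b_1]\in N_1$, so it is admissible with $j=1$. Choose $\theta$ supported on $Z$ such that $e$ and $\theta(e)$ fill $Z$; a high power of a pseudo-Anosov map of $Z$ will do. Since $\theta$ fixes $\ell_1$, it preserves $N_1$, and $\theta(e)$ is also admissible. Thus $\psi=\tau_e\tau_{\theta(e)}^{-1}$ lies in $\Gamma$. It is pseudo-Anosov on $Z$ by Thurston's construction \cite[Section 14.1]{FM}.

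\smallskip
\emph{The multicurve $P$.} Let $Q\subset Z$ be the complement in $S$ of an open regular neighborhood of $\partial S\cup x\cup\ell_1\cup\dots\cup\ell_{n-1}$. This is a sphere with $2n$ holes. Its boundary consists of two copies of each of $\ell_1,\dots,\ell_{n-1}$, one copy of $\ell_n$, and one further curve. The group $\pi_1(Q)$ is generated by loops around the first $2n-1$ of these, all of which lie in $N_n$. So every curve in $Q$ is admissible with $j=n$. As $\Mod(Q)$ is generated by Dehn twists, its image $G$ in $\Mod(\Sigma)$ lies in $\Gamma$.

Let $P$ consist of the $n+1$ distinct curves in $\partial Q$ and the $2n-3$ curves of a pants decomposition of $Q$. It has $3n-2\geqslant4$ components, and the twists along them generate a free abelian subgroup $H\leqslant G$ of rank $3n-2$. Choose $\eta\in P$ non-peripheral in $Z$, taking $\eta=\ell_2$ when $n\geqslant3$. Then $H$ preserves $Z$ and $\eta$. When $n\geqslant3$, so does all of $G$.

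\smallskip
Let $F=\psi^lf\psi^{l'}$ be given by Proposition \ref{mix}. By Theorem \ref{invariance}, every element of $FG$ is a monodromy of $M$. Since $P$ and $F(P)$ fill, Theorem \ref{distinct} gives a subset of $FH$ with the properties required in (1). This subset is a coset of a finite index subgroup of $H$, so (1) is proved.

If $n\geqslant3$, every element of $FG$ is pseudo-Anosov by Proposition \ref{mix}(2). We have $\Mod(Q)\cong PB_{2n-1}\times\Z^{2n-1}$, where the second factor is generated by the twists about the first $2n-1$ boundary components. By \cite[Theorem 3.18]{FM}, passing to $G$ identifies the twists about the two copies of $\ell_i$ for $1\leqslant i\leqslant n-1$, and imposes no other relation. Hence $G\cong PB_{2n-1}\times\Z^n$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{amu}]
Let $M$ be the result of $1/2$ surgery on the figure-eight knot, which is a hyperbolic manifold \cite{Th}. Wong and Yang \cite[Theorem 1.2]{WY} proved that $\frac{2\pi}{r}\log TV_r$ converges to the volume for every closed hyperbolic surgery on this knot, so $M$ is q-hyperbolic. The surgery changes the genus one monodromy of the knot by a power of the boundary twist, so $m(M)=1$. Apply Theorem \ref{main} with $n=g-1$, followed by \cite[Theorem 2.4]{DK}.
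\end{proof}

\section{Upper bounds on the rank}\label{bound}

Let $V=H_1(\Sigma;\R)$ with its symplectic intersection form $\langle\cdot,\cdot\rangle$. We use the same letter for a mapping class and its action on $V$, and we choose signs so that $\tau_c(y)=y+\langle y,c\rangle c$.

\subsection{Multitwists}

\begin{lemma}\label{linear}
Let $\{c_1,\dots,c_k\}$ be a multicurve spanning $L\subset V$, and let $h=\prod\tau_{c_i}^{e_i}$, where at most $d$ of the exponents are $\leqslant0$. Suppose that $H_1(\OB(\phi h^t);\Z)$ is independent of $t\in\Z$ up to isomorphism, and let $b$ be its rank. Then
$$W(\phi)=\{w\in L^\perp:\phi w-w\in L\}$$
has dimension at least $b+\dim L-2d$.
\end{lemma}

\begin{proof}
Deleting a curve with $e_i=0$ allows us to lower $d$ by one. Restoring it raises $\dim L$ by at most one and lowers $\dim W(\phi)$ by at most one. So we may assume that all $e_i\neq0$.

Define $\kappa:\R^k\to V$ by $\kappa(\alpha)=\sum\alpha_ic_i$ and $\theta:V\to\R^k$ by $\theta(w)=(\langle w,c_i\rangle)_i$. Put
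$$D=\mathrm{diag}(1/e_i),\qquad A=\phi-I,\qquad N=h-I=\kappa D^{-1}\theta.$$
Since $N^2=0$, we have $h^t\phi-I=h^t(A+tN)$. Thus for $t\in\Z$ the integer matrix $A+tN$ presents $H_1(\OB(\phi h^t);\Z)$.

\smallskip
\emph{Claim.} The kernel of $A+tN$ has dimension $b$ for every real $t$.

\smallskip
\emph{Proof of Claim.} The minors of size greater than $2g-b$ vanish for integer $t$, and hence identically. At each integer $t$, the greatest common divisor of the minors of size $2g-b$ is the order of the torsion subgroup. If these minors had a common root, they would have a nonconstant common factor in $\Z[t]$. Its values at all integers would divide that fixed order, which is absurd. This proves the claim.

\smallskip
Let $X=\kappa^{-1}(\operatorname{im}A)$ and $\nu=\dim\theta(\ker A)$. Because $\phi$ is symplectic, $\operatorname{im}A=(\ker A)^\perp$. So $X$ is the Euclidean orthogonal complement of $\theta(\ker A)$, and $\dim X=k-\nu$. For $s\in\R$ define a bilinear form on $X$ by
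$$\beta_s(\alpha,\alpha')=(\theta(w)+sD\alpha)\cdot\alpha',\qquad\text{where }Aw=\kappa(\alpha).$$
This does not depend on the choice of $w$. It is also symmetric. Indeed, if $Aw'=\kappa(\alpha')$, then $\theta(w)\cdot\alpha'=\langle w,Aw'\rangle$, and expanding $\langle\phi w,\phi w'\rangle=\langle w,w'\rangle$ with $L$ isotropic gives $\langle w,Aw'\rangle=\langle w',Aw\rangle$.

The radical of $\beta_s$ is the projection to $\R^k$ of
$$E_s=\{(w,\alpha):Aw=\kappa(\alpha),\ \theta(w)+sD\alpha=0\}.$$
The kernel of this projection is $\ker A\cap\ker\theta$, of dimension $b-\nu$. For $s\neq0$ we have $E_s\cong\ker(A+s^{-1}N)$, so $\beta_s$ has nullity $\nu$ by the Claim. For $s=0$ the nullity is
\begin{equation}\label{nullity}
\dim W(\phi)+(k-\dim L)-(b-\nu).
\end{equation}

As the nullity is constant, so is the inertia of $\beta_s$ on each of the intervals $s>0$ and $s<0$. The vectors of $X$ whose coordinates vanish wherever $e_i<0$ form a subspace of dimension at least $k-\nu-d$. On it, $\beta_s$ is positive definite for $s\gg0$ and negative definite for $s\ll0$. Hence for $s>0$ the form $\beta_s$ has at most
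$$(k-\nu)-\nu-(k-\nu-d)=d-\nu$$
negative eigenvalues. Likewise for $s<0$ it has at most $d-\nu$ positive eigenvalues. Both bounds pass to the limit $\beta_0$, whose nullity is therefore at least $k+\nu-2d$. Comparison with \eqref{nullity} proves the lemma.
\end{proof}

\subsection{General abelian cosets}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $fH$ be the coset, with $f$ pseudo-Anosov, and put $b=b_1(M)$. First, $H$ contains no nontrivial power of the boundary twist. Otherwise $M$ would be obtained from the hyperbolic manifold $M_f$ by filling along infinitely many slopes, and it would be hyperbolic with arbitrarily short closed geodesics \cite{Th}. So $H$ injects into the quotient of $\Mod(\Sigma)$ by the boundary twist. This twist acts trivially on homology, and we ignore it from now on.

Pass to a finite index subgroup as in Theorem \ref{abelian}, and then to its subgroup of squares. Enlarge $\mathcal C$ so that the components on which $H$ acts trivially are pairs of pants. Let $k=|\mathcal C|$, and let $p$ be the number of components $Y$ that are not pairs of pants. Restriction to them gives a homomorphism $H\to\Z^p$, whose kernel $H_0\leqslant\Z^k$ consists of multitwists. Let $\xi(Y)=3\,\mathrm{genus}(Y)-3+|\partial Y|$, and set
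$$d_0=k-\rk H_0,\qquad d_1=p-\rk(H/H_0),\qquad d_2=\sum(\xi(Y)-1),$$
where the sum is over these $p$ components. Since $k+\sum\xi(Y)=3g-2$, we have
$$\rk H=3g-2-(d_0+d_1+d_2).$$
We must show that $b\leqslant2(d_0+d_1+d_2)$.

Let $L$ be the span of $\mathcal C$. The symplectic space $\overline V=L^\perp/L$ is the orthogonal sum of the first homology groups of the capped-off components. Write $\overline V=U_1\oplus\dots\oplus U_t\oplus U'$, where the $U_i$ come from the one-holed tori. Every other component of positive genus has $\mathrm{genus}(Y)\leqslant\xi(Y)-1$, so $\dim U'\leqslant2d_2$.

Let $H'\leqslant H$ consist of the elements that restrict trivially to all components other than one-holed tori. On $U_i$, the generator of the image of $H$ acts with positive irrational eigenvalues; let $X_i$ be its real logarithm, extended by zero to $\overline V$. An element $h\in H'$ acts on $\overline V$ as $\exp(\sum x_iX_i)$. The resulting vectors $x=x(h)$ form a subgroup of corank at most $d_1$ in $\Z^t$.

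Define a rational subspace of $\overline V\oplus\overline V$ by
$$\Lambda=\{(\overline y,\overline{fy}):y\in L^\perp,\ fy\in L^\perp\}.$$
Any two elements $(y,z),(y',z')$ of $\Lambda$ satisfy $\langle y,y'\rangle=\langle z,z'\rangle$. For a linear map $T$ of $\overline V$, put
$$K(T)=\{w\in\overline V:(Tw,w)\in\Lambda\}.$$
Replacing $f$ by a suitable element of $fH'$, we may assume that $\dim K(h)$, for $h\in H'$, is least at $h=1$. Write $K=K(1)$. We bound $\dim K$ from both sides.

\smallskip
\emph{Lower bound.} Some projection of $H_0$ to $k-d_0$ coordinates has finite index image. So $H_0$ contains a multitwist with at most $d_0$ non-positive exponents. By Lemma \ref{linear}, $\dim W(f)\geqslant b+\dim L-2d_0$. The image of $W(f)$ in $\overline V$ lies in $K$, so
$$\dim K\geqslant b-2d_0.$$

\emph{Upper bound.} Let $h\in H'$ and $X=\sum x_i(h)X_i$. The space $K(e^{sX})$ is the kernel of a matrix whose minors are linear combinations of functions $e^{\lambda s}$ with $\lambda$ real. Such a combination vanishes identically if it vanishes on $\Z$. By minimality, the rank of this matrix over all $s\in\R$ is therefore greatest at $s=0$, and so it is constant near $0$. Thus every $w\in K$ extends to a smooth path $w(s)\in K(e^{sX})$. Pairing the elements $(e^{sX}w(s),w(s))$ and $(w,w)$ of $\Lambda$ gives
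$$\langle e^{sX}w(s),w\rangle=\langle w(s),w\rangle.$$
Differentiating at $s=0$, and writing $w_i$ for the component of $w$ in $U_i$, we obtain
\begin{equation}\label{quadratic}
\sum_i x_i(h)\,\langle X_iw_i,w_i\rangle=0\qquad(w\in K,\ h\in H').
\end{equation}

Choose a set $J$ of at most $d_1$ indices such that the vectors $x(h)$ project onto a finite index subgroup in the coordinates outside $J$. Suppose that $w\in K$ is rational and that $w_i=0$ for $i\in J$. Then \eqref{quadratic} gives $\langle X_iw_i,w_i\rangle=0$ for every $i$. Since $U_i$ is a plane, $w_i$ lies on an eigenline of $X_i$. These lines are irrational, so $w_i=0$ for every $i$. As $K$ is a rational subspace, it injects into $U'\oplus\bigoplus_{i\in J}U_i$, and
$$\dim K\leqslant2d_1+2d_2.$$
The two bounds give $b\leqslant2(d_0+d_1+d_2)$, as required.
\end{proof}

Corollary \ref{sharp} follows from Theorems \ref{main} and \ref{upper}, since $m(S^3)=b_1(S^3)=0$.

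\end{document}
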